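\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\CS}{\mathtt{CS}}
\newcommand{\Sch}{\mathrm{Sch}}
\newcommand{\gl}{\lambda}
\newcommand{\tp}{\intercal}

\begin{document}

\title[The delocalized phase through an Euler scheme]{The delocalized phase of the Anderson Hamiltonian\\ through a common Euler scheme}
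\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dumaz and Labb\'e proved that the Schr\"odinger operator with white noise potential on $[0,L]$, observed near an energy $E\sim L/\tau$, converges to a random Dirac operator $\CS_\tau$. The eigenvalues and eigenvectors converge jointly, and the resolvents converge strongly but not in norm. We give a short, self-contained proof, which covers the regime $E\gg L$ at the same time. The functions $1$, $\cos$ and $\sin$ are orthogonal over a period, and this allows us to couple the two operators so that their eigenvalue equations have the same Euler scheme. One Gr\"onwall estimate then replaces the tightness arguments and the martingale problems of the original proof. It also gives a rate of convergence for the transfer matrices.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

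Let $B$ be a standard Brownian motion. This note is about the large eigenvalues of the Anderson Hamiltonian
$$\cH_L:=-\partial_t^2+dB\;,\quad t\in(0,L)\;,$$
with Dirichlet boundary conditions. We look at its spectrum near an energy $E=E(L)$, and we assume throughout that
\begin{equation}\label{Eq:Regime}
L/E\to\tau\in[0,\infty)\quad\mbox{as }L\to\infty\;.
\end{equation}
This is the delocalized phase identified by Dumaz and Labb\'e~\cite{DL}. It consists of their Critical regime ($\tau>0$) and their Top regime ($\tau=0$).

The limiting eigenvalue process was found by Kritchevski, Valk\'o and Vir\'ag~\cite{KVV} for discrete Schr\"odinger operators, whose eigenvectors were then described by Rifkind and Vir\'ag~\cite{RV}. Take independent standard Brownian motions $\cB,\cW_1,\cW_2$ and put $\cW=\cW_1+i\cW_2$. Let $\Theta_\gl(t),\rho_\gl(t)$ be the solutions, started from $0$ and continuous in $(\gl,t)\in\R\times[0,1]$, of\footnote{In~\cite{DL} the term $d\cB$ has the opposite sign, which gives the same law.}
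\begin{equation}\label{Eq:Polar}\begin{split}
d\Theta_\gl&=\frac\gl2\,dt-\frac{\sqrt\tau}2\,d\cB+\frac{\sqrt\tau}{2\sqrt2}\Re(e^{2i\Theta_\gl}d\cW)\;,\\
d\rho_\gl&=\frac\tau8\,dt+\frac{\sqrt\tau}{2\sqrt2}\Im(e^{2i\Theta_\gl}d\cW)\;.
\end{split}\end{equation}
The limiting eigenvalues and eigenvectors are
$$\Sch_\tau:=\{\gl\in\R:\Theta_\gl(1)\in\pi\Z\}\;,\qquad
\Psi_\gl:=\frac{e^{\rho_\gl}}{\|e^{\rho_\gl}\|_{2}}\begin{pmatrix}\sin\Theta_\gl\\ \cos\Theta_\gl\end{pmatrix}\;.$$

The three theorems below are due to Dumaz and Labb\'e. Together they make up Theorems 1, 2, 4, 5 and 6 of~\cite{DL}, numbered as in the arXiv version, and so they include every convergence result of that paper. Our contribution is a simpler proof. (Theorem 3 of~\cite{DL} computes the intensity measure of the limit. It plays no role in the convergence and we do not revisit it.)

\subsection*{The limiting operator}

We write $L^2:=L^2([0,1],\C^2)$ and $H^1:=H^1([0,1],\C^2)$. Set
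$$J:=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad A_0:=\frac12I,\quad
A_1:=\frac1{2\sqrt2}\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
A_2:=\frac1{2\sqrt2}\begin{pmatrix}0&1\\1&0\end{pmatrix},$$
and
\begin{equation}\label{Eq:N}
N:=\cB A_0+\cW_1A_1+\cW_2A_2\;.
\end{equation}
The Critical Schr\"odinger operator of~\cite{DL} is formally $2J\partial_t+2\sqrt\tau\,dN$. To define it, solve the It\^o equation $dM=\sqrt\tau J\,dN\,M$ with $M(0)=I$. We will check that $\det M\equiv1$. Then
\begin{equation}\label{Eq:CS}
\CS_\tau f:=2JM(M^{-1}f)'\quad\mbox{on}\quad\{f\in MH^1:\ f_1(0)=f_1(1)=0\}\;.
\end{equation}
Since $M^\tp JM=J$, this agrees with the expression $2(M^{-1})^\tp J\partial_tM^{-1}$ used in~\cite{DL}.

\begin{theorem}\label{Th:CS}
Almost surely, $\CS_\tau$ is self-adjoint on $L^2$ with compact resolvent. Its eigenvalues are simple and form the set $\Sch_\tau$, and $\Psi_\gl$ is a normalized eigenvector for each $\gl\in\Sch_\tau$.
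\end{theorem}

\subsection*{Convergence of the eigenvalues and eigenvectors}

Define $k$, $\sigma$, an integer $n$ and $\ell\in[0,\pi)$ by
$$k:=L\sqrt E=n\pi+\ell\;,\qquad\sigma:=\sqrt{L/E}\;.$$
Under \eqref{Eq:Regime} we have $n\to\infty$ and $\sigma\to\sqrt\tau$. We always take $L$ large enough that $n\ge1$ and $\sigma\le\sqrt\tau+1$. Rescaling $(0,L)$ to $(0,1)$ turns $(L/\sqrt E)(\cH_L-E)+2\ell$ into
$$\cH^{(E)}:=-\frac1k\partial_t^2+\sigma\,db+2\ell-k\;,$$
where $b(t):=L^{-1/2}B(Lt)$ is a standard Brownian motion. An eigenvalue $\mu$ of $\cH_L$ with normalized eigenvector $\phi$ corresponds to the eigenvalue $\gl=(L/\sqrt E)(\mu-E)+2\ell$ of $\cH^{(E)}$, with normalized eigenvector $\varphi_\gl=\sqrt L\,\phi(L\,\cdot)$. We fix its sign by $\varphi_\gl'(0)>0$.

The fast oscillations of $\varphi_\gl$ are removed in~\cite{DL} by the map
$$\Lambda u(t):=e^{n\pi tJ}\begin{pmatrix}u(t)\\u'(t)/k\end{pmatrix}\;,$$
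where $e^{n\pi tJ}$ is the rotation by the angle $n\pi t$. The first column of this rotation is $w(t):=(\cos n\pi t,\sin n\pi t)^\tp$, so that $u=w^\tp\Lambda u$.

\begin{theorem}[Eigenvalues and eigenvectors]\label{Th:Eigen}
Under \eqref{Eq:Regime}, the point process
$$\Big\{\Big(\gl,\ \frac{\Lambda\varphi_\gl}{\|\Lambda\varphi_\gl\|_2},\ \varphi_\gl^2(t)\,dt\Big):\ \gl\mbox{ eigenvalue of }\cH^{(E)}\Big\}$$
converges in law to $\big\{\big(\gl,\Psi_\gl,|\Psi_\gl(t)|^2dt\big):\gl\in\Sch_\tau\big\}$.
\end{theorem}
\noindent These are measures on $\R\times\cC([0,1],\R^2)\times\cP([0,1])$, where $\cP([0,1])$ is the space of probability measures with the weak topology. The test functions are the bounded continuous functions that vanish for $|\gl|$ large.

\subsection*{Convergence of the resolvents}

For $z\in\C\backslash\R$ and $g\in L^2$, set
$$K_z^{(E)}g:=\Lambda(\cH^{(E)}-z)^{-1}(w^\tp g)\;,\qquad K_zg:=(\CS_\tau-z)^{-1}g\;.$$
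In~\cite{DL}, $\cH^{(E)}$ is carried by a unitary map to an operator $\mathcal S^{(E)}_L$ on the quotient of $L^2$ by $\{g:w^\tp g=0\}$. The operator $K_z^{(E)}$ is the extension to $L^2$ of $(\mathcal S_L^{(E)}-z)^{-1}$ by which resolvent convergence is defined in~\cite[Section 3.2]{DL}.

\begin{theorem}[Resolvents]\label{Th:Resolvent}
Assume \eqref{Eq:Regime} and fix $z\in\C\backslash\R$. For all $g_1,\ldots,g_m\in L^2$, the vector $(K_z^{(E)}g_i)_{i\le m}$ converges in law to $(K_zg_i)_{i\le m}$ in $(L^2)^m$. For the operator norm topology, $K_z^{(E)}$ does not converge in law to $K_z$.
\end{theorem}

\subsection*{Top of the spectrum}

The case $\tau=0$ needs no separate treatment. There $M=I$, $\CS_0=2J\partial_t$, $\Sch_0=2\pi\Z$ and\footnote{The two coordinates are interchanged in the statement of Theorem 6 in the arXiv version of~\cite{DL}. The boundary condition forces the order given here, which is also that of Section 5 of~\cite{DL}.} $\Psi_\gl(t)=(\sin\frac{\gl t}2,\cos\frac{\gl t}2)^\tp$. The limits are deterministic, so the convergences in Theorems \ref{Th:Eigen} and \ref{Th:Resolvent} hold in probability.

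\subsection*{A common Euler scheme}

Once $\Lambda$ has been applied, the noise enters the eigenvalue equation of $\cH^{(E)}$ through $R_n\,db$, where $R_n(t)$ is the orthogonal projection
\begin{equation}\label{Eq:R}\begin{gathered}
R_n:=ww^\tp=h_0A_0+h_1A_1+h_2A_2\;,\\
h_0:=1\;,\quad h_1(t):=\sqrt2\cos2\pi nt\;,\quad h_2(t):=\sqrt2\sin2\pi nt\;.
\end{gathered}\end{equation}
The functions $\sqrt n\,h_i$ are orthonormal on each interval $T_j:=[\frac{j-1}n,\frac jn]$. Comparing with \eqref{Eq:N}, we see that the matrices $\int_{T_j}R_n\,db$, $1\le j\le n$, have \emph{exactly} the joint law of the increments of $N$. We couple the noises so that they are equal. The drifts also have equal integrals over $T_j$. Hence, when $\sigma=\sqrt\tau$, the eigenvalue equations of $\cH^{(E)}$ and $\CS_\tau$ have the same Euler scheme of step $1/n$. Both solutions are close to this scheme, so they are close to each other. What remains after that is deterministic.

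The proof in~\cite{DL} uses two diffusion approximations: one for the Pr\"ufer coordinates at real energies, and one for the solutions at a non-real energy. Each needs a tightness estimate, a stochastic version of the Riemann--Lebesgue Lemma and a martingale problem. Here all of this is replaced by the coupling and by Lemma \ref{Lemma:Euler}. We do not appeal to any weak convergence theorem for SDEs, such as those of~\cite{KP}. Apart from textbook results, we only use the self-adjointness of $\cH_L$.

The other ingredients are not new. The map $\Lambda$, the definition of $\CS_\tau$ (related to the operators of~\cite{VVSine}), the resolvent formulas, and the observation that the kernel of $R_n$ prevents norm convergence all come from~\cite{DL}; we reprove what we need. Reading the spectrum from a transfer matrix that is analytic in the energy is the approach of~\cite{VVBoxes,KVV,RV}. Lemma \ref{Lemma:Euler} is a variant of the classical error bound for the Euler scheme, which goes back to Maruyama~\cite{Maruyama}; see~\cite{DM} for a recent use of this scheme in the study of $\mathrm{Sine}_\beta$. Operator limits were obtained from couplings by Valk\'o and Vir\'ag~\cite{VVCirc} and, closest to our setting, by Painchaud and Paquette~\cite{PP}. The latter couple the noises of the stochastic Airy operator at high energy and of the stochastic sine operator, and compare the solutions in polar coordinates. To our knowledge, the exact identity of the two Euler schemes has not been used before.

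This identity relies on the potential being a Gaussian white noise. Limit theorems for general potentials are announced in~\cite{DLDirac}; we have not seen their proofs and we do not treat that question.

\medskip

Section \ref{Sec:CS} proves Theorem \ref{Th:CS}. Section \ref{Sec:Operators} deduces Theorems \ref{Th:Eigen} and \ref{Th:Resolvent} from one estimate on transfer matrices, which is proved in Section \ref{Sec:SDEs}.

\section{The limiting operator}\label{Sec:CS}

\subsection{Transfer matrices and Green operators}

Consider a linear system $x'=(a_0(t)+za_1(t))x$ on $[0,1]$ with continuous coefficients and a fixed initial condition. Picard iteration shows that the solution is continuous in $(z,t)$, entire in $z$, and adapted if the coefficients are. If the coefficients have zero trace, the fundamental matrix has constant determinant.

Next, let $Y=(v\ \,y)$ be a continuous $2\times2$ matrix function on $[0,1]$, with columns $v,y$, such that $y_1(1)\ne0$. For $g\in L^2$ define
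\begin{equation}\label{Eq:G}
\hat y:=v-\frac{v_1(1)}{y_1(1)}\,y\;,\qquad
G[Y]g(t):=\hat y(t)\int_0^ty^\tp g\,ds+y(t)\int_t^1\hat y^\tp g\,ds\;.
\end{equation}
Note that $\hat y_1(1)=0$ and $\det(\hat y\ \,y)=\det Y$. The operator $G[Y]$ has a bounded kernel, so it is compact. If $\tilde Y\to Y$ uniformly, then the kernels converge uniformly, so $\|G[\tilde Y]-G[Y]\|\to0$.

\subsection{Construction and spectrum of $\CS_\tau$}

The matrices $JA_i$ have zero trace, and $\sum_i\det(JA_i)=\frac14-\frac18-\frac18=0$. It\^o's formula therefore gives $d\det M=0$. Thus $\det M\equiv1$ and $M^\tp JM=J$.

Write $\cL f:=2JM(M^{-1}f)'$ for all $f\in MH^1$, with no boundary condition. The equation $\cL f=zf$ says that $x=M^{-1}f$ solves $x'=-\frac z2M^{-1}JMx$, a system with zero trace. Its solutions are therefore $f=Y_zf(0)$, where the transfer matrix $Y_z=(v_z\ \,y_z)$ is adapted, continuous in $(z,t)$, entire in $z$, and has determinant $1$. Since $M^{-1}Y_z$ is $\cC^1$, the product rule gives
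\begin{equation}\label{Eq:SDELimit}
dY_z=J\Big(\sqrt\tau\,dN-\frac z2I\,dt\Big)Y_z\;,\quad Y_z(0)=I\;.
\end{equation}
The eigenvalues of $\CS_\tau$ are the zeros of the entire function
$$\chi(z):=(y_z)_1(1)\;,$$
and the eigenspace at a zero $\gl$ is spanned by $y_\gl$.

\begin{lemma}\label{Lemma:CS}
The zeros of $\chi$ are real and simple. The operator $\CS_\tau$ is self-adjoint, and $K_z=\frac12G[Y_z]$ for all $z\in\C\backslash\R$.
\end{lemma}
\begin{proof}
For $f,g\in MH^1$, differentiating $f^\tp Jg=(M^{-1}f)^\tp J(M^{-1}g)$ yields
\begin{equation}\label{Eq:Green}
2\big[f^\tp Jg\big]_0^1=\int_0^1\big(f^\tp\cL g-(\cL f)^\tp g\big)dt\;.
\end{equation}
The left side vanishes on the domain of $\CS_\tau$. This domain contains $M\cC_c^\infty((0,1),\C^2)$ and so is dense. As $M$ is real, $\CS_\tau$ is symmetric, and the zeros of $\chi$ are real.

If $\chi(\gl)=0$, then \eqref{Eq:Green} with $f=y_\gl$ and $g=y_z$ reads
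$$2\,(y_\gl)_2(1)\,\chi(z)=(z-\gl)\int_0^1y_\gl^\tp y_z\,dt\;.$$
Dividing by $z-\gl$ and letting $z\to\gl$, we get $2(y_\gl)_2(1)\chi'(\gl)=\|y_\gl\|_2^2>0$. So the zero is simple.

Now let $z\notin\R$, $g\in L^2$ and $f:=G[Y_z]g$. Then $f$ lies in the domain of $\CS_\tau$. Since $\hat y_zy_z^\tp-y_z\hat y_z^\tp=-\det(\hat y_z\ \,y_z)J=-J$, we have
$$\cL f=zf+2J(\hat y_zy_z^\tp-y_z\hat y_z^\tp)g=zf+2g\;.$$
Thus $\CS_\tau-z$ is onto for every non-real $z$. This proves self-adjointness and the formula for $K_z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:CS}]
It remains to identify $y_\gl$ for $\gl\in\R$. The process $\zeta:=(y_\gl)_2+i(y_\gl)_1$ starts from $1$ and never vanishes, because $\det Y_\gl=1$. In this coordinate $J$, $2\sqrt2A_1$ and $2\sqrt2A_2$ send $\zeta$ to $-i\zeta$, $-\bar\zeta$ and $i\bar\zeta$ respectively. So \eqref{Eq:SDELimit} becomes
$$d\zeta=\frac{i\gl}2\zeta\,dt-\frac{i\sqrt\tau}2\zeta\,d\cB+\frac{i\sqrt\tau}{2\sqrt2}\bar\zeta\,d\overline\cW\;.$$
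Write $\zeta=e^{\rho_\gl+i\Theta_\gl}$, with $\rho_\gl,\Theta_\gl$ real, continuous in $(\gl,t)$ and zero at $t=0$. Since $\langle\overline\cW,\overline\cW\rangle=0$, It\^o's formula gives
$$d(\rho_\gl+i\Theta_\gl)=\Big(\frac\tau8+\frac{i\gl}2\Big)dt-\frac{i\sqrt\tau}2d\cB+\frac{i\sqrt\tau}{2\sqrt2}\,\overline{e^{2i\Theta_\gl}d\cW}\;,$$
which is \eqref{Eq:Polar}. Hence $y_\gl/\|y_\gl\|_2=\Psi_\gl$, and $\chi(\gl)=e^{\rho_\gl(1)}\sin\Theta_\gl(1)$ vanishes exactly on $\Sch_\tau$.
\end{proof}

\section{Convergence of the operators}\label{Sec:Operators}

\subsection{The transfer matrix of $\cH^{(E)}$}

We recall the definition of $\cH^{(E)}$. With the quasi-derivative $u^{[1]}:=u'/k-\sigma bu$, one sets
\begin{equation}\label{Eq:H}
\cH^{(E)}u:=-(u^{[1]})'-\sigma bu'+(2\ell-k)u\;.
\end{equation}
The domain consists of the functions $u$ such that $u$ and $u^{[1]}$ are absolutely continuous, $u(0)=u(1)=0$, and \eqref{Eq:H} is square integrable. For every real continuous function $b$, this operator is self-adjoint on $L^2([0,1],\C)$ with discrete spectrum~\cite{FN,SS}.

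Without the boundary conditions, the equation $\cH^{(E)}u=zu$ is the linear system
$$u'=k(u^{[1]}+\sigma bu)\;,\qquad(u^{[1]})'=-k\sigma b(u^{[1]}+\sigma bu)+(2\ell-k-z)u\;,$$
which has continuous coefficients and zero trace. Let $\tilde u_z$ and $u_z$ be the solutions for which $(u,u^{[1]})$ starts from $(1,0)$ and $(0,1)$ respectively, and set
$$Y_z^{(E)}=(v_z^{(E)}\ \,y_z^{(E)}):=(\Lambda\tilde u_z\ \,\Lambda u_z)\;.$$
This matrix is adapted, continuous in $(z,t)$ and entire in $z$. Its determinant is $\tilde u_zu_z^{[1]}-u_z\tilde u_z^{[1]}=1$.

Each of the two solutions $u$ is $\cC^1$ and adapted, so $d(bu)=bu'\,dt+u\,db$. Therefore $x:=(u,u'/k)^\tp$ satisfies
$$dx=-kJx\,dt+J\begin{pmatrix}1&0\\0&0\end{pmatrix}x\,\big(\sigma\,db+(2\ell-z)dt\big)\;.$$
Multiplying by $e^{n\pi tJ}$, which commutes with $J$, and using $n\pi-k=-\ell$, we obtain
\begin{equation}\label{Eq:SDEE}
dY_z^{(E)}=J\Big(\sigma R_n\,db+\big((2\ell-z)R_n-\ell I\big)dt\Big)Y_z^{(E)}\;,\quad Y_z^{(E)}(0)=I\;.
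\end{equation}

\begin{lemma}\label{Lemma:H}
The eigenvalues of $\cH^{(E)}$ are the zeros of $\chi^{(E)}(z):=(y_z^{(E)})_1(1)$. At such a zero $\gl$, the function $\Lambda\varphi_\gl$ is a positive multiple of $y_\gl^{(E)}$. For all $z\in\C\backslash\R$ we have $K_z^{(E)}=G[Y_z^{(E)}]R_n$.
\end{lemma}
\begin{proof}
Since $e^{n\pi J}=(-1)^nI$, we have $\chi^{(E)}(z)=(-1)^nu_z(1)$. This gives the first two claims.

Let $z\notin\R$. The function $\hat y$ attached to $Y_z^{(E)}$ by \eqref{Eq:G} equals $\Lambda\hat u_z$, where $\hat u_z$ is a solution with $\hat u_z(1)=0$ and $\hat u_zu_z^{[1]}-u_z\hat u_z^{[1]}=1$. Given $g\in L^2$, put
$$f(t):=\hat u_z(t)\int_0^tu_z\,w^\tp g\,ds+u_z(t)\int_t^1\hat u_z\,w^\tp g\,ds\;.$$
Then $f(0)=f(1)=0$. In $f'$ the derivatives of the two integrals cancel. Hence $f^{[1]}$ and $\Lambda f$ are obtained by applying these operations to the prefactors $\hat u_z(t)$ and $u_z(t)$ only. In $(f^{[1]})'$ the derivatives of the integrals contribute $-w^\tp g$. Thus $(\cH^{(E)}-z)f=w^\tp g$, and $K_z^{(E)}g=\Lambda f$. Finally $u\,w^\tp g=(\Lambda u)^\tp R_ng$ for $u=u_z$ and $u=\hat u_z$, so $\Lambda f=G[Y_z^{(E)}]R_ng$.
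\end{proof}

The next estimate is proved in Section \ref{Sec:SDEs}. We write $|\cdot|$ for the operator norm of a matrix.

\begin{proposition}\label{Prop:Coupling}
One can construct $(\cB,\cW)$ and standard Brownian motions $(b_n)_{n\ge1}$ on one probability space so that the following holds when $b=b_n$. For all $p>2$ and $r>0$, there is a constant $C=C(p,r,\tau)$ such that
$$\E\Big[\sup_{|z|\le r}\ \sup_{t\in[0,1]}|Y_z^{(E)}(t)-Y_z(t)|^p\Big]\le C\big(n^{1-p/2}+|\sigma-\sqrt\tau|^p\big)\;.$$
\end{proposition}

We work on this space for the rest of the section. By the proposition and a diagonal argument, every sequence $L\to\infty$ has a subsequence along which, almost surely,
\begin{equation}\label{Eq:CV}
Y_z^{(E)}(t)\to Y_z(t)\quad\mbox{uniformly on compact subsets of }\C\times[0,1]\;.
\end{equation}
To prove the convergences in Theorems \ref{Th:Eigen} and \ref{Th:Resolvent}, it is therefore enough to deduce them from \eqref{Eq:CV} for a fixed realization of the noises. We will also use that, by \eqref{Eq:R} and the classical Riemann--Lebesgue Lemma,
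\begin{equation}\label{Eq:RL}
R_ng\to g/2\quad\mbox{weakly in }L^2,\mbox{ for every }g\in L^2\;.
\end{equation}

\subsection{Eigenvalues and eigenvectors}

\begin{proof}[Proof of Theorem \ref{Th:Eigen}]
Assume \eqref{Eq:CV}, so that $\chi^{(E)}\to\chi$ locally uniformly on $\C$. Take any $r>0$ with $\pm r\notin\Sch_\tau$. By Lemma \ref{Lemma:CS}, $\chi$ has no zero on the circle $|z|=r$, and its zeros $\gl_1<\ldots<\gl_m$ inside the circle are simple. By Hurwitz's Theorem, for large $L$ the function $\chi^{(E)}$ has exactly $m$ zeros $\gl_1^{(E)},\ldots,\gl_m^{(E)}$ inside the circle, and they can be labelled so that $\gl_j^{(E)}\to\gl_j$. By Lemma \ref{Lemma:H}, they are the eigenvalues of $\cH^{(E)}$ in $(-r,r)$.

Fix $j$. Write $y^{(E)}$ and $\varphi$ for $y_\gl^{(E)}$ and $\varphi_\gl$ at $\gl=\gl_j^{(E)}$, and write $y:=y_{\gl_j}$. By \eqref{Eq:CV}, $y^{(E)}\to y$ uniformly. Hence
$$\frac{\Lambda\varphi}{\|\Lambda\varphi\|_2}=\frac{y^{(E)}}{\|y^{(E)}\|_2}\to\Psi_{\gl_j}\quad\mbox{uniformly on }[0,1]\;.$$
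Moreover $\varphi$ is a multiple of $w^\tp y^{(E)}$. For any continuous function $q$, \eqref{Eq:RL} gives
$$\int_0^1q\,(w^\tp y^{(E)})^2dt=\int_0^1q\,y^\tp R_ny\,dt+o(1)\to\frac12\int_0^1q\,|y|^2dt\;.$$
Dividing by the same relation for $q=1$, we find that $\varphi^2dt\to|\Psi_{\gl_j}|^2dt$ weakly.

So the atoms with $|\gl|<r$ converge one by one. Since $r$ can be arbitrarily large, the point measures converge.
\end{proof}

\subsection{Strong resolvent convergence and failure of norm convergence}

\begin{proof}[Proof of Theorem \ref{Th:Resolvent}]
Assume \eqref{Eq:CV}. Since $\chi(z)\neq0$, Lemmas \ref{Lemma:CS} and \ref{Lemma:H} give
\begin{equation}\label{Eq:Norm}
\|K_z^{(E)}-2K_zR_n\|\le\|G[Y_z^{(E)}]-G[Y_z]\|\to0\;.
\end{equation}
The operator $K_z$ is compact, so \eqref{Eq:RL} implies that $2K_zR_ng\to K_zg$ in $L^2$. Therefore $K_z^{(E)}g\to K_zg$ for every $g\in L^2$, which proves the first assertion.

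For the second, consider the functions
$$F_m(K):=1\wedge\inf_{j\ge m}\|K(I-R_j)\|\;,\quad m\ge1\;,$$
which are bounded and Lipschitz for the operator norm. Since $R_n$ is a projection, $K_z^{(E)}(I-R_n)=0$. Thus $F_m(K_z^{(E)})=0$ as soon as $n\ge m$. On the other hand, we have just seen that $K_z(I-R_j)\to K_z/2$ strongly as $j\to\infty$. Hence $\lim_mF_m(K_z)\ge1\wedge\frac12\|K_z\|>0$ almost surely, and $\E[F_m(K_z)]>0$ for some $m$. For this $m$, $\E[F_m(K_z^{(E)})]$ does not converge to $\E[F_m(K_z)]$.
\end{proof}

\begin{remark}
The operator $2R_n-I$ is unitary. So \eqref{Eq:Norm} also gives the exact size of the defect: under our coupling, $\|K_z^{(E)}-K_z\|\to\|K_z\|$ in probability.
\end{remark}

\section{Convergence of the SDEs}\label{Sec:SDEs}

Recall that $T_j=[\frac{j-1}n,\frac jn]$. We write $\Delta_jX$ for the increment of a process $X$ over $T_j$.

\subsection{The coupling}

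\begin{lemma}\label{Lemma:Coupling}
Suppose that the probability space carries $(\cB,\cW)$ and an independent sequence of i.i.d.\ standard Gaussian variables. Then for every $n\ge1$ it carries a standard Brownian motion $b_n$ such that, almost surely,
$$\int_{T_j}R_n\,db_n=\Delta_jN\;,\quad1\le j\le n\;.$$
\end{lemma}
\begin{proof}
Write $(X_0,X_1,X_2):=(\cB,\cW_1,\cW_2)$. The $3n$ functions $\sqrt n\,h_i\un_{T_j}$ are orthonormal in $L^2([0,1],\R)$, and the $3n$ variables $\sqrt n\,\Delta_jX_i$ are i.i.d.\ standard Gaussians. Complete these functions to an orthonormal basis. Send $\sqrt n\,h_i\un_{T_j}$ to $\sqrt n\,\Delta_jX_i$, and send the other basis vectors to the terms of the independent sequence. This defines a linear isometry $\xi$ from $L^2([0,1],\R)$ into a centred Gaussian space.

A continuous version $b_n$ of $t\mapsto\xi(\un_{[0,t]})$ is then a standard Brownian motion, and its Wiener integral is $\xi$. In particular $\int_{T_j}h_i\,db_n=\Delta_jX_i$. Multiply by $A_i$ and sum over $i$.
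\end{proof}

\subsection{The Euler scheme}

Let $(\beta_1,\ldots,\beta_d)$ be a standard Brownian motion, with $d\le3$. A \emph{driver of size $\kappa$} is a process
$$Z(t)=\int_0^t\alpha_0(s)\,ds+\sum_{i=1}^d\int_0^t\alpha_i(s)\,d\beta_i(s)\;,\quad t\in[0,1]\;,$$
where the $\alpha_i$ are deterministic, measurable, complex $2\times2$ matrix functions with $|\alpha_i|\le\kappa$. Its \emph{Euler scheme} is the adapted step process
$$\Pi_Z(t):=(I+\Delta_{\lfloor nt\rfloor}Z)\cdots(I+\Delta_1Z)\;,$$
equal to $I$ for $t<1/n$. The next bound requires no regularity of the $\alpha_i$, so it applies to rapidly oscillating coefficients.

\begin{lemma}\label{Lemma:Euler}
Let $Z$ and $\tilde Z$ be drivers of size $\kappa$ built on the same Brownian motion, and suppose that $Z-\tilde Z$ is of size $\delta$. Let $Y$ solve $dY=dZ\,Y$ with $Y(0)=I$. For every $p>2$ there is a constant $C=C(p,\kappa)$ such that
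$$\E\Big[\sup_{t\in[0,1]}|Y(t)-\Pi_{\tilde Z}(t)|^p\Big]\le C\big(n^{1-p/2}+\delta^p\big)\;.$$
\end{lemma}
\begin{proof}
For any driver $Z$ of size $\kappa$, any progressively measurable matrix process $H$ and $0\le s\le t\le1$, the Burkholder--Davis--Gundy and H\"older inequalities give
\begin{equation}\label{Eq:BDG}
\E\Big[\sup_{u\in[s,t]}\Big|\int_s^udZ\,H\Big|^p\Big]\le c_p\,\kappa^p\,(t-s)^{p/2-1}\int_s^t\E[|H(u)|^p]\,du\;.
\end{equation}
Write $\Pi:=\Pi_{\tilde Z}$. Both $\sup|Y|$ and $\sup|\Pi|$ have finite moments, since $Y$ solves a linear SDE with bounded coefficients and $\Pi$ is polynomial in finitely many Gaussian variables. By \eqref{Eq:BDG} and Gr\"onwall's Lemma, $\sup_t\E[|Y(t)|^p]\le C$.

Let $[t]:=\lfloor nt\rfloor/n$. By definition $\Pi(t)=I+\int_0^{[t]}d\tilde Z\,\Pi$, and so
$$Y(t)-\Pi(t)=\int_{[t]}^tdZ\,Y+\int_0^{[t]}d(Z-\tilde Z)\,Y+\int_0^{[t]}d\tilde Z\,(Y-\Pi)\;.$$
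We apply \eqref{Eq:BDG} to each term. The supremum of the first term over one of the $n$ intervals has $p$-th moment at most $Cn^{-p/2}$. Its supremum over $[0,1]$ therefore has $p$-th moment at most $Cn^{1-p/2}$. For the second term the bound is $C\delta^p$. Consequently $D(t):=\E[\sup_{s\le t}|Y(s)-\Pi(s)|^p]$ satisfies
$$D(t)\le C\big(n^{1-p/2}+\delta^p\big)+C\int_0^tD(s)\,ds\;,$$
and Gr\"onwall's Lemma concludes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{Prop:Coupling}}

Take $b=b_n$ from Lemma \ref{Lemma:Coupling}, and fix $z$ with $|z|=2r$. Equations \eqref{Eq:SDELimit} and \eqref{Eq:SDEE} read $dY_z=dZ\,Y_z$ and $dY_z^{(E)}=dZ^{(E)}\,Y_z^{(E)}$, where
$$dZ=J\Big(\sqrt\tau\,dN-\frac z2I\,dt\Big)\;,\qquad dZ^{(E)}=J\Big(\sigma R_n\,db+\big((2\ell-z)R_n-\ell I\big)dt\Big)\;.$$
Let $\tilde Z$ be $Z^{(E)}$ with $\sigma$ replaced by $\sqrt\tau$. These three drivers have a size that depends only on $r$ and $\tau$, and $Z^{(E)}-\tilde Z$ is of size $|\sigma-\sqrt\tau|$.

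By \eqref{Eq:R} we have $\int_{T_j}R_n\,dt=\frac1{2n}I$, so the terms in $\ell$ cancel over each $T_j$. Together with Lemma \ref{Lemma:Coupling}, this gives
$$\Delta_j\tilde Z=J\Big(\sqrt\tau\,\Delta_jN-\frac z{2n}I\Big)=\Delta_jZ\;,\quad1\le j\le n\;.$$
Hence $\Pi_{\tilde Z}=\Pi_Z$.

Apply Lemma \ref{Lemma:Euler} to the pair $(Z^{(E)},\tilde Z)$ in the filtration of $b$, and to the pair $(Z,Z)$ in the filtration of $(\cB,\cW)$. Each application involves only one of the two noises, so no common filtration is needed. By the triangle inequality, $V_z:=Y_z^{(E)}-Y_z$ satisfies
\begin{equation}\label{Eq:Circle}
\E\big[\|V_z\|_\infty^p\big]\le C\big(n^{1-p/2}+|\sigma-\sqrt\tau|^p\big)\;,\quad|z|=2r\;,
\end{equation}
where $\|\cdot\|_\infty$ is the supremum over $t\in[0,1]$.

Finally, $V_z(t)$ is entire in $z$. Cauchy's formula on the circle $|z|=2r$ and Jensen's inequality give
$$\sup_{|z|\le r}\|V_z\|_\infty^p\le\frac{2^p}{2\pi}\int_0^{2\pi}\|V_{2re^{i\theta}}\|_\infty^p\,d\theta\;.$$
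Taking expectations and using \eqref{Eq:Circle} proves the proposition.\qed

\begin{remark}
If $\tau>0$ and $E=L/\tau$, then $\sigma=\sqrt\tau$ and $n$ is of order $L^{3/2}$. Taking $p$ large, we see that the transfer matrices converge at rate $O(L^{-3/4+\varepsilon})$ for every $\varepsilon>0$, in all moments and uniformly on compact subsets of $\C\times[0,1]$.
\end{remark}

\begin{thebibliography}{KVV12}

\bibitem[DL23]{DL}
L.~Dumaz and C.~Labb\'e.
The delocalized phase of the Anderson Hamiltonian in 1-D.
\emph{Ann. Probab.} \textbf{51} (2023), 805--839. arXiv:2102.05393.

\bibitem[DL26]{DLDirac}
L.~Dumaz and C.~Labb\'e.
The $1d$ Stochastic Dirac Operator.
arXiv:2611.25233 (2026).

\bibitem[DM26]{DM}
L.~Dumaz and M.~Malvy.
Long-range correlation of the Sine$_\beta$ point process.
arXiv:2603.15289 (2026).

\bibitem[FN77]{FN}
M.~Fukushima and S.~Nakao.
On spectra of the Schr\"odinger operator with a white Gaussian noise potential.
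\emph{Z. Wahrsch. Verw. Gebiete} \textbf{37} (1977), 267--274.

\bibitem[KP91]{KP}
T.~G. Kurtz and P.~Protter.
Weak limit theorems for stochastic integrals and stochastic differential equations.
\emph{Ann. Probab.} \textbf{19} (1991), 1035--1070.

\bibitem[KVV12]{KVV}
E.~Kritchevski, B.~Valk\'o and B.~Vir\'ag.
The scaling limit of the critical one-dimensional random Schr\"odinger operator.
\emph{Comm. Math. Phys.} \textbf{314} (2012), 775--806.

\bibitem[Mar55]{Maruyama}
G.~Maruyama.
Continuous Markov processes and stochastic equations.
\emph{Rend. Circ. Mat. Palermo} \textbf{4} (1955), 48--90.

\bibitem[PP25]{PP}
V.~Painchaud and E.~Paquette.
Operator level soft edge to bulk transition in $\beta$-ensembles via canonical systems.
arXiv:2502.10305 (2025).

\bibitem[RV18]{RV}
B.~Rifkind and B.~Vir\'ag.
Eigenvectors of the critical 1-dimensional random Schr\"odinger operator.
\emph{Geom. Funct. Anal.} \textbf{28} (2018), 1394--1419.

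\bibitem[SS99]{SS}
A.~M. Savchuk and A.~A. Shkalikov.
Sturm--Liouville operators with singular potentials.
\emph{Math. Notes} \textbf{66} (1999), 741--753.

\bibitem[VV14]{VVBoxes}
B.~Valk\'o and B.~Vir\'ag.
Random Schr\"odinger operators on long boxes, noise explosion and the GOE.
\emph{Trans. Amer. Math. Soc.} \textbf{366} (2014), 3709--3728.

\bibitem[VV17]{VVSine}
B.~Valk\'o and B.~Vir\'ag.
The Sine$_\beta$ operator.
\emph{Invent. Math.} \textbf{209} (2017), 275--327.

\bibitem[VV20]{VVCirc}
B.~Valk\'o and B.~Vir\'ag.
Operator limit of the circular $\beta$-ensemble.
\emph{Ann. Probab.} \textbf{48} (2020), 1286--1316.

\end{thebibliography}

\end{document}
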